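# A short proof of the Marsden–Ratiu–Shkoller theorem on the averaged Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marsden, Ratiu and Shkoller proved that the averaged Euler equations with no-slip boundary conditions are well posed in $H^s$ for $s>n/2+1$, that their geodesic spray is smooth, and that the zero-viscosity limit is regular. We give a short proof of all three statements. In Lagrangian coordinates, the velocity is recovered from the momentum by a Stokes system whose coefficients are polynomials in the Jacobian matrix of the flow. One Neumann series inverts this system. The equations, with or without viscosity, then become a smooth first-order ODE on an open subset of a Hilbert space.

## 1. The theorem

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded open set with $C^\infty$ boundary. We may assume it is connected. Fix $\alpha>0$ and a real number $s>n/2+1$. Write $\|\cdot\|_r$ for the norm of $H^r=H^r(\Omega)$, $(\cdot,\cdot)$ for the $L^2$ product, $e$ for the identity map, and $(Du)_{ij}=\partial_ju_i$. Repeated indices are summed. Put
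$$
A=1-\alpha^2\Delta,\qquad a(u,v)=(u,v)+\alpha^2(Du,Dv),
$$
so that $a(u,v)=(Au,v)$ for $u\in H^2$ and $v\in H^1_0$. We use three spaces of vector fields and one space of functions:
$$
X=H^s\cap H^1_0,\quad V=\{u\in X:\operatorname{div}u=0\},\quad Y=H^{s-2},\quad Q=\Big\{q\in H^{s-1}:\int_\Omega q=0\Big\}.
$$

The averaged Euler equations ($\nu=0$) and the second-grade fluid equations ($\nu>0$) are
$$
\partial_tAu+(u\cdot\nabla)Au-\alpha^2(Du)^T\Delta u-\nu\Delta u=-\nabla p,\qquad u(t)\in V. \tag{1}
$$
A *solution* on an interval $I$ is a field $u\in C(I;V)$ satisfying (1) in distributions for some $p$.

A *test field* is a divergence-free $\phi\in C_c^\infty(\Omega;\mathbb R^n)$. Let $[u,\phi]=D\phi\,u-Du\,\phi$. Since $(Du)^Tu$ is a gradient, de Rham's theorem shows that (1) is equivalent to
$$
\frac{d}{dt}(Au,\phi)=(Au,[u,\phi])+\nu(\Delta u,\phi)\qquad\text{for all test fields }\phi. \tag{2}
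$$

Let $\mathcal D$ be the set of $C^1$ diffeomorphisms $\eta$ of $\overline\Omega$ with $\eta\in H^s$ and $\det D\eta=1$. Let $G=\mathcal D\cap(e+X)$. These are the groups $\mathcal D^s_\mu$ and $\mathcal D^s_{\mu,0}$ of [MRS].

The *velocity* of a $C^1$ curve $\eta$ in $G$ is $u=\dot\eta\circ\eta^{-1}$. The curve is a *geodesic* of the right-invariant metric defined by $a$ if the energy $\frac12\int a(u,u)\,dt$ is stationary under variations in $G$ with fixed endpoints.

**Theorem.** *There is $c=c(\Omega,s,\alpha)>0$ such that the following holds for every $R>0$, with $T=c/R$.*

**(a) Well-posedness.** *For every $u_0\in V$ with $\|u_0\|_s<R$ and every $\nu\ge0$, equation (1) has exactly one solution on $[0,T]$ with $u(0)=u_0$. It lies in $C^1([0,T];H^{s-1})$ and is the velocity of a unique curve $\eta$ in $G$ with $\eta(0)=e$.*

**(b) Smooth dependence and zero viscosity.** *The map $(t,u_0,\nu)\mapsto(\eta(t),\dot\eta(t))\in H^s\times H^s$ is $C^\infty$, up to and including $\nu=0$. The map $(u_0,\nu)\mapsto u\in C([0,T];V)$ is continuous. For fixed $u_0$, as $\nu\to0$,*
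$$
\|\eta^\nu-\eta^0\|_{C^1([0,T];H^s)}=O(\nu),\qquad \|u^\nu-u^0\|_{C([0,T];H^s)}\to0 .
$$
*For $\nu=0$, part (a) and the statements about dependence on $(t,u_0)$ hold on $[-T,T]$.*

**(c) The spray.** *$G$ is a smooth submanifold of $e+X$. There is a smooth right-invariant vector field $Z^\nu$ on $TG$, affine in $\nu$, whose integral curves are the curves $(\eta,\dot\eta)$ whose velocity solves (1). The field $Z^0$ is a spray, and its integral curves project exactly to the geodesics.*

This contains the main theorem of [MRS] (Theorem 3.2 in the arXiv version) and its zero-viscosity theorem for (1). Theorem 4.1 there is phrased as an abstract product formula, adapted from [EM]. We obtain its conclusions for the viscous operator directly and make no claim about other operators. The appendix gives a short proof of the separate result of [MRS] on the free-slip group.

## 2. Earlier proofs and what is new

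The theorem is due to Marsden, Ratiu and Shkoller [MRS], who followed the method of Ebin and Marsden [EM]. Shkoller [S1, S2] extended it to Riemannian manifolds, and Gay-Balmaz and Ratiu [GR] treated mixed boundary conditions. It was observed in [MRS2, S1] that the viscous term is itself a smooth vector field, so the product formula can be avoided. With that improvement, this is the simplest proof of the full theorem that I know. It has four parts:

1. Construct the manifold $G$, on whose tangent bundle the ODE will be solved.
2. Compute the second-order equation for $\eta$ and exhibit the cancellation of its third-order terms.
3. Prove that the Stokes projector $\mathcal P_e$ and the other nonlocal operators in that equation become smooth bundle maps when conjugated by $\eta$.
4. Prove that $(1-\mathcal P_e)(u\cdot\nabla u)$ loses no derivative and also gives a smooth bundle map.

For parts 3 and 4, [MRS] refers to a companion paper. There are also Eulerian existence proofs, for instance [CO, GGS, CG, BL] for $\nu>0$ and [B] on $\mathbb R^n$. They do not give the smooth geodesic flow.

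**What is new is the proof.** Parts 2, 3 and 4 disappear, and part 1 is not needed for existence. We solve the first-order system (7) below on an open subset of an affine Hilbert space, without imposing $\det D\eta=1$. It is smooth because the inverse of a polynomial family of isomorphisms is smooth. Viscosity is an ordinary parameter. The manifold structure and the spray are read off afterwards from the same isomorphisms. The only elliptic input is the stationary constant-coefficient Stokes theorem, which the earlier proof already needs to define $\mathcal P_e$.

The ingredients have precedents. Reduction to first order by conservation of momentum (Weber's formula) was used for the Euler equations by Ebin [E]; see also [MB, Co]. Kolev [K, §3.2] presents it for EPDiff, where there is no boundary, constraint or viscosity. Treating a Lagrangian Stokes system perturbatively is common for viscous fluids; see [DM]. The splitting into a Stokes problem and a damped transport equation is familiar for second-grade fluids [GGS, BL]. To my knowledge, these ideas have not been combined to prove this theorem.

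## 3. Standard tools

Besides interpolation and the inequalities of Poincaré and Gronwall, we use the following facts.

**(T1) Products.** $H^s$ is an algebra, embedded in $C^1(\overline\Omega)$, and
$$
\|fg\|_r\le C\|f\|_{s-1}\|g\|_r\qquad(0\le r\le s-1).
$$
See [IKT] or [K, §2] for $\mathbb R^n$; an extension operator gives the result on $\Omega$. Since $s>2$, both $r=s-2$ and $r=1$ are allowed.

**(T2) Composition.** For $0\le r\le s$, the maps $(f,\eta)\mapsto f\circ\eta^{\pm1}$ are continuous from $H^r\times\mathcal D$ to $H^r$.

This is well known [EM, IKT], and follows from (T1). The operators $f\mapsto f\circ\eta^{\pm1}$ are locally uniformly bounded on $L^2$ and $H^1$, hence on the spaces between. For smooth $f$, the dependence on $\eta$ is continuous into $C^1$. Density settles $r\le1$. To pass from $r-1$ to $r$, use $\|f\|_r\simeq\|f\|_0+\|Df\|_{r-1}$ and
$$
D(f\circ\eta)=(Df\circ\eta)\,D\eta,\qquad D(f\circ\eta^{-1})=\big(Df\,(\operatorname{cof}D\eta)^T\big)\circ\eta^{-1}.
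$$

**(T3) The Stokes problem.** The map $(u,q)\mapsto(Au+\nabla q,\operatorname{div}u)$ is an isomorphism $X\times Q\to Y\times Q$.

With $-\alpha^2\Delta$ in place of $A$ and any integer $s\ge2$, this is the classical theorem [Ca, AG]. Interpolation gives real $s\geq 2$. Adding the compact term $u$ keeps the Fredholm index zero, and pairing with $u$ shows that the kernel stays trivial.

**(T4) Test fields.** A distribution that annihilates all test fields is a gradient. Test fields are dense in $W=\{u\in H^1_0:\operatorname{div}u=0\}$. See [T, Ch. I, §1].

**(T5) ODEs.** A smooth vector field on an open subset of a Banach space, depending smoothly on a parameter, has unique maximal integral curves. Its flow has an open domain and is jointly smooth in time, initial point and parameter [L, Ch. IV].

## 4. Reduction to an ODE

For *any* $\eta\in e+X$, let $F=D\eta$ and let $K=\operatorname{cof}F$ be its cofactor matrix. Define
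$$
\nabla_\eta=K\nabla,\qquad M_\eta U=F^T(1-\alpha^2\nabla_\eta\cdot\nabla_\eta)U .
$$
Jacobi's formula and the Piola identity $\partial_jK_{ij}=0$ give, for $U\in X$,
$$
\frac{d}{d\varepsilon}\Big|_{0}\det D(\eta+\varepsilon U)=K_{ij}\partial_jU_i=\nabla_\eta\cdot U,\qquad \int_\Omega\nabla_\eta\cdot U=0. \tag{3}
$$
If $\eta\in G$, then $K=F^{-T}$, and the chain rule gives
$$
\nabla_\eta(f\circ\eta)=(\nabla f)\circ\eta,\qquad M_\eta(u\circ\eta)=F^T\big((Au)\circ\eta\big). \tag{4}
$$
By (3), (4) and (T2), the velocity of any $C^1$ curve in $G$ is continuous with values in $V$.

Consider the operator
$$
L_\eta:X\times Q\to Y\times Q,\qquad L_\eta(U,q)=(M_\eta U+\nabla q,\ \nabla_\eta\cdot U).
$$
The entries of $F$ and $K$ are polynomials in $D\eta\in H^{s-1}$. In $L_\eta$ they multiply only elements of $H^{s-1}$ or $H^{s-2}$. By (T1) and (3), **$\eta\mapsto L_\eta$ is therefore a continuous polynomial with values in the bounded operators between two fixed Hilbert spaces.**

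By (T3), $L_e$ is invertible. The Neumann series shows that $L_\eta^{-1}$ exists, is uniformly bounded, and depends smoothly on $\eta$ in a ball
$$
B=\{\eta\in e+X:\|\eta-e\|_s<\rho\}.
$$
For $\eta\in B$, define $S_\eta:Y\to X$ by $S_\eta w=U$, where $(U,q)$ solves
$$
M_\eta U+\nabla q=w,\qquad \nabla_\eta\cdot U=0. \tag{5}
$$
Then $\eta\mapsto S_\eta$ is smooth and bounded in operator norm, and
$$
S_\eta M_\eta U=U\qquad\text{if }U\in X\text{ and }\nabla_\eta\cdot U=0. \tag{6}
$$

Take $\rho$ so small that $\sup|D\eta-I|\le\frac12$ on $B$. Then every $\eta\in B$ is a $C^1$ diffeomorphism of $\overline\Omega$. Indeed, $\eta-e$ extended by zero is $\frac12$-Lipschitz on $\mathbb R^n$. By the contraction principle, $\eta$ extends to a homeomorphism of $\mathbb R^n$ fixing every point outside $\Omega$. Also, $D\eta$ is everywhere invertible.

Put $\kappa=\nu/\alpha^2$. Our ODE, on $B\times Y$, is
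$$
\boxed{\ \dot\eta=S_\eta w,\qquad \dot w=\kappa\,\big((D\eta)^TS_\eta w-w\big).\ } \tag{7}
$$
Its right side is smooth in $(\eta,w,\kappa)\in B\times Y\times\mathbb R$. When $\nu=0$, the momentum $w$ is constant.

**Lemma 1.** *Let $(\eta,w)$ solve (7), with $\eta(0)\in G$. Then $\eta$ stays in $G$, and its velocity $u$ solves (1).*

*Proof.* By (3) and (5), $\partial_t\det D\eta=\nabla_\eta\cdot\dot\eta=0$. So $\eta$ stays in $G$.

Define $m$ by $m\circ\eta=Kw$. Multiplying the first equation of (5) by $K=F^{-T}$ and using (4), we get
$$
m=Au+\nabla(q\circ\eta^{-1}). \tag{8}
$$
From $\dot F=(Du\circ\eta)F$ we get $\dot K=-(Du\circ\eta)^TK$. Hence (7) gives, in $L^2$,
$$
\partial_t(m\circ\eta)=\big(-(Du)^Tm+\kappa(u-m)\big)\circ\eta .
$$
For a test field $\phi$ we have $\partial_t(\phi\circ\eta)=(D\phi\,u)\circ\eta$. Since $\eta$ preserves volume,
$$
\frac d{dt}(m,\phi)=\frac d{dt}(m\circ\eta,\phi\circ\eta)=(m,[u,\phi])+\kappa(u-m,\phi).
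$$
Both $\phi$ and $[u,\phi]$ are compactly supported and divergence free. By (8), we may therefore replace $m$ by $Au$ in the first and last expressions. Since $\kappa(u-Au)=\nu\Delta u$, the result is (2). ∎

## 5. Uniqueness

Give $W$ the inner product $a$. For a solution $u$, the right side of (2) is a bounded functional of $\phi\in W$, continuous in $t$. By (T4) and the Riesz theorem, $u$ is $C^1$ with values in $W$, and
$$
a(\partial_tu,\phi)=(Au,[u,\phi])+\nu(\Delta u,\phi)\qquad(\phi\in W). \tag{9}
$$

Call a $C^1$ curve in $G$ a *motion* if its velocity solves (1).

**Lemma 2.** *For fixed $\nu$, a solution is determined by its value at one time. A motion is determined by $(\eta,\dot\eta)$ at one time.*

*Proof.* Let $u,v$ be solutions and $z=u-v$. Since $[z,z]=0$, we have $[v,z]=[u,z]$. Taking $\phi=z$ in (9) for both solutions and subtracting gives
$$
\tfrac12\tfrac d{dt}a(z,z)=(Az,[u,z])-\nu\|Dz\|_0^2=a(z,Dz\,u)-a(z,Du\,z)-\nu\|Dz\|_0^2 .
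$$
Here $Dz\,u$ and $Du\,z$ lie in $H^1_0$, because $u$ and $z$ vanish on the boundary. By (T1) with $r=1$,
$$
|a(z,Du\,z)|\le C\|u\|_s\|z\|_1^2 .
$$
By the product rule,
$$
a(z,Dz\,u)=\tfrac12\int_\Omega u\cdot\nabla\big(|z|^2+\alpha^2|Dz|^2\big)+\alpha^2(Dz,Dz\,Du).
$$
The integral vanishes since $u\in V$. Thus $|\frac d{dt}a(z,z)|\le C(\|u\|_s+\nu)\,a(z,z)$, and Gronwall's inequality proves the first claim.

The second follows because each path $t\mapsto\eta(t,x)$ solves $\dot y=u(t,y)$, and $u$ is Lipschitz in $y$. ∎

## 6. Proof of (a) and (b)

Solve (7) with
$$
\eta(0)=e,\qquad w(0)=Au_0 .
$$
By (6), $\dot\eta(0)=u_0$. By Lemmas 1 and 2, $\eta$ is the unique motion with these data, and its velocity is the unique solution of (1).

**The existence time.** For $\nu$ in a bounded set, (T5) already gives a common existence time. To cover all $\nu\ge0$ at once, we choose a norm on $Y$ in which $w$ cannot grow.

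For $w\in Y$, the field $v=S_ew$ satisfies $a(v,v)=(w,v)$. By Poincaré's inequality, $\|S_ew\|_0\le\theta\|w\|_0$ for some $\theta\in(0,1)$. Since $S_e:Y\to X$ is bounded, the interpolation inequality $\|v\|_{s-2}\le\varepsilon\|v\|_s+C_\varepsilon\|v\|_0$ gives
$$
\|S_ew\|_{s-2}\le\theta\|w\|_{s-2}+C_1\|w\|_0 .
$$
Use the equivalent norm $\|w\|_*=\|w\|_{s-2}+N\|w\|_0$ on $Y$. In this norm $S_e:Y\to Y$ has norm at most $\theta+C_1/N$, which is less than $1$ for large $N$. By continuity we can shrink $\rho$, depending only on $\Omega,s,\alpha$, so that
$$
\|(D\eta)^TS_\eta w\|_*\le\|w\|_*\qquad(\eta\in B,\ w\in Y).
$$
The second equation of (7) then gives, for $t\ge0$,
$$
e^{\kappa t}\|w(t)\|_*\le\|w(0)\|_*+\kappa\int_0^te^{\kappa\tau}\|w(\tau)\|_*\,d\tau .
$$
By Gronwall's inequality, $\|w(t)\|_*\le\|w(0)\|_*$. Hence $\|\dot\eta(t)\|_s\le C_0\|u_0\|_s$, with $C_0=C_0(\Omega,s,\alpha)$.

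Put $c=\rho/(2C_0)$. For $t\le T=c/R$, as long as the solution exists, $\|\eta-e\|_s\le\rho/2$ and $(\dot\eta,\dot w)$ is bounded. If the maximal time were at most $T$, the solution would have a limit in $B\times Y$ and could be continued. So it exists on $[0,T]$. When $\nu=0$, $w$ is constant, and the same argument works on $[-T,T]$.

**Dependence on the data.** By (T5), $(\eta,w)$ is smooth in $(t,u_0,\nu)$, and so is $\dot\eta=S_\eta w$. For fixed $u_0$, the derivative $\partial_\nu(\eta,\dot\eta)$ is bounded on the compact set $[0,T]\times[0,1]$. This gives the rate $O(\nu)$.

By (T2), $u(t)=\dot\eta\circ\eta^{-1}\in V$ is jointly continuous in $(t,u_0,\nu)$. Since the time interval is compact, continuity in $(u_0,\nu)$ is uniform in $t$. Finally, the pointwise chain rule gives
$$
\partial_tu=\ddot\eta\circ\eta^{-1}-Du\,u,
$$
which is continuous in $t$ with values in $H^{s-1}$. This proves (a) and (b). ∎

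## 7. Proof of (c)

**The manifold.** The polynomial $J(\eta)=\det D\eta-1$ vanishes at $e$. By (3), its derivative is $U\mapsto\nabla_\eta\cdot U\in Q$, so $J$ maps $e+X$ into $Q$. For $\eta\in B$ this derivative is onto, because $L_\eta$ is onto. Hence $G\cap B=J^{-1}(0)\cap B$ is a smooth submanifold.

By (T2), right translation by an element of $G$ is a continuous affine automorphism of $e+X$ preserving $G$. So all of $G$ is a submanifold, and $T_\eta G=\{U\in X:\nabla_\eta\cdot U=0\}$.

**The vector field.** A smooth motion passes through every $(\zeta,U)\in TG$. For $\zeta\in B$, solve (7) from $(\zeta,M_\zeta U)$ and use (6) and Lemma 1. For other $\zeta$, use right translation, which does not change velocities. By Lemma 2 this motion $\eta$ is unique, so we can define
$$
Z^\nu(\zeta,U)=(U,\ddot\eta(0)).
$$
This vector is tangent to $TG$, since it is the derivative of a curve in $TG$. The field $Z^\nu$ is right invariant by construction.

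For $\zeta\in B$, differentiating the first equation of (7) gives
$$
\ddot\eta(0)=\big(dS_\zeta[U]\big)M_\zeta U+\kappa\big(S_\zeta((D\zeta)^TU)-U\big), \tag{10}
$$
where $dS_\zeta[U]$ is the derivative of $\eta\mapsto S_\eta$ at $\zeta$ in the direction $U$. The right side is smooth in $(\zeta,U)$ and affine in $\nu$. By right invariance, the same is true of $Z^\nu$ on all of $TG$.

Equation (1) is autonomous, so every motion lifts to an integral curve of $Z^\nu$. By uniqueness of integral curves there are no others. For $\nu=0$, (10) is quadratic in $U$, so $Z^0$ is a spray.

At $\zeta=e$, the viscous term in (10) is $\kappa S_e(U-AU)=\nu S_e\Delta U$. The Stokes projector is $\mathcal P_e=S_eA$, so this is the viscous operator $\nu\mathcal P_eA^{-1}\Delta$ of [MRS, §4].

**Geodesics are exactly the motions with $\nu=0$.** This is the usual Euler–Poincaré computation. A variation is a $C^1$ map $\varepsilon\mapsto\eta^\varepsilon\in C^1([t_0,t_1];H^s)$ whose values are curves in $G$ with the same endpoints. Let $u$ be the velocity of $\eta^\varepsilon$, and let $\psi=\partial_\varepsilon\eta^\varepsilon\circ(\eta^\varepsilon)^{-1}\in V$. The pointwise chain rule gives
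$$
\partial_\varepsilon u+Du\,\psi=(\partial_\varepsilon\partial_t\eta^\varepsilon)\circ(\eta^\varepsilon)^{-1}=\partial_t\psi+D\psi\,u .
$$
By (T1) and (T2), these identities show that $\partial_\varepsilon u$ and $\partial_t\psi$ are continuous with values in $H^{s-1}\subset H^1$. Therefore
$$
\frac d{d\varepsilon}\,\frac12\int_{t_0}^{t_1}a(u,u)\,dt=\int_{t_0}^{t_1}\big(Au,\ \partial_t\psi+[u,\psi]\big)\,dt. \tag{11}
$$

Suppose the unvaried curve $\eta$ is a motion with $\nu=0$. By (9), the integrand at $\varepsilon=0$ is $\frac d{dt}a(u,\psi)$. Since $\psi$ vanishes at both endpoints, $\eta$ is a geodesic.

Conversely, let $\eta$ be a geodesic. Take a test field $\phi$, with flow $\Phi_\tau$, and a function $\chi\in C_c^\infty(t_0,t_1)$. By the chain rule, (T1) and (T2), the family $\eta^\varepsilon(t)=\Phi_{\varepsilon\chi(t)}\circ\eta(t)$ is a variation, with $\psi=\chi\phi$. The vanishing of (11) at $\varepsilon=0$ for all $\chi$ and $\phi$ is (2) with $\nu=0$. This completes the proof of the theorem. ∎

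## Appendix. The free-slip group

This result is not used above. Let $\mathbf n$ be the outward unit normal. Let $\mathcal N\subset\mathcal D$ be the subgroup of maps whose derivative sends normal vectors of $\partial\Omega$ to normal vectors. As in [MRS], we take from [EM] that $\mathcal D$ is a smooth submanifold of $H^s$, and that $T_e\mathcal D$ consists of the divergence-free $H^s$ fields tangent to $\partial\Omega$.

**Proposition** ([MRS, Theorem 2.2]). *$\mathcal N$ is a smooth submanifold of $\mathcal D$, and*
$$
T_e\mathcal N=\{u\in T_e\mathcal D:(\partial_{\mathbf n}u)^{\rm tan}-\partial_u\mathbf n=0\text{ on }\partial\Omega\}.
$$

*Proof.* The derivative $D\eta$ maps tangent spaces of $\partial\Omega$ onto tangent spaces. So $\mathcal N$ is the zero set in $\mathcal D$ of
$$
f(\eta)=\big((D\eta)^TD\eta\,\mathbf n\big)^{\rm tan}\in H^{s-3/2}(T\partial\Omega).
$$
This is the restriction of a continuous quadratic map on $H^s$. Differentiating $u\cdot\mathbf n=0$ along the boundary, and using the symmetry of the second fundamental form, gives
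$$
df_e(u)=\big((Du+(Du)^T)\mathbf n\big)^{\rm tan}=(\partial_{\mathbf n}u)^{\rm tan}-\partial_u\mathbf n .
$$

Let $g\in H^{s-3/2}(T\partial\Omega)$. The trace map $\Psi\mapsto(\Psi,\partial_{\mathbf n}\Psi,\partial_{\mathbf n}^2\Psi)$ sends $H^{s+1}(\Omega)$ onto $\prod_{j=0}^2H^{s+1/2-j}(\partial\Omega)$ [LM, Ch. 1, §9]. So there is a skew-symmetric matrix field $\Psi\in H^{s+1}$ with
$$
\Psi=\partial_{\mathbf n}\Psi=0,\qquad \partial^2_{\mathbf n}\Psi_{ij}=g_i\mathbf n_j-\mathbf n_ig_j\qquad\text{on }\partial\Omega.
$$
The field $u_i=\partial_j\Psi_{ij}$ lies in $V\subset T_e\mathcal D$. On the boundary, $\partial_ku_i=\mathbf n_k\mathbf n_j\partial_{\mathbf n}^2\Psi_{ij}=g_i\mathbf n_k$, so $df_e(u)=g$.

Thus $f$ is a submersion at $e$, and $\mathcal N$ is a submanifold near $e$ with tangent space $\ker df_e$. Right translation gives the submanifold property everywhere. ∎
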